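\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Qer}{Q_{\mathrm{er}}}
\newcommand{\Qco}{Q_{\mathrm{co}}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{Symmetry versus Online Adversaries:\\ Every Testable Graph Property Is Testable Online}
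\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online adversary watches a property tester and erases or corrupts $t$ entries of the input after each query. Some properties that are easy to test offline cannot be tested at all against such an adversary. We show that this never happens for large dense graphs. Every graph property that is $\eps$-testable with $q$ queries is $\eps$-testable with $O(q^{12}t)$ queries against $t$ online corruptions, on graphs with $\Omega(q^7t)$ vertices. We then determine the dependence on $t$ for every testable graph property. For erasures and corruptions alike, the query complexity is $O(1)$ if the property can be tested from the densities of trees, and it is $\Theta(t)$ otherwise. For $k$-uniform hypergraphs, the worst case is $\Theta(t^{k-1})$. Finally, we characterize the transitive symmetry groups for which testability implies online testability: they are the groups in which the stabilizer of a position has no orbit of bounded size on the other positions. Our general testers use a sparse random sample, part of which may be corrupted, to compute the acceptance probability of a standard tester without running it.
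\end{abstract}

\section{Introduction}

A property tester \cite{RS96,GGR98} reads a small part of a large object and decides whether the object has a given property or is far from having it. Several models ask the tester to do this when an adversary damages the data. An \emph{offline} adversary erases \cite{DRTV18} or corrupts \cite{PRR06} part of the input before the tester starts. An \emph{online} adversary, introduced by Kalemaj, Raskhodnikova, and Varma \cite{KRV23}, erases or corrupts $t$ entries after every query, with knowledge of the queries made so far.

Kelman, Linder, and Raskhodnikova \cite{KLR25} proved that the online and offline models are incomparable. They also pointed out how little it takes to defeat an online tester. The property $\{ww : w\in\{0,1\}^*\}$ is tolerantly testable with a constant number of queries, but one erasure per query makes it untestable, because the adversary erases the twin of each queried position. Thus testability does not imply online testability in general. The known online testers were designed for particular families: algebraic properties \cite{KRV23,BKMR24,MZ24,KMNR25,KMZ26}, local properties of sequences against weaker adversaries \cite{BKMR24}, and properties encoded with a repetition code \cite{KLR25}. This leaves a basic question: \emph{which testable properties remain testable online, and at what cost?}

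We answer this question for dense graphs. Their standard testability is well understood \cite{GGR98,AS08,AFNS09}, but we know of no earlier results on them in the online model. The usual graph testers fail at once in this model. They read a random induced subgraph, and as soon as two sides of a triangle have been queried, the adversary can erase the third. Nevertheless, we show that every testable graph property is testable online, and we find the optimal dependence on $t$ for each such property. We then ask which feature of graphs is responsible, and characterize the transitive symmetry groups that guarantee online testability.

\subsection{Our results}

A property is \emph{testable} if, for every $\eps$, it has an $\eps$-tester whose query complexity does not depend on the size of the input. We write $N$ for the number of vertices and $t$ for the number of manipulations per query. All our upper bounds hold against corruptions, and all our lower bounds hold already against erasures.

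\subsubsection{Dense graphs: Model equivalence}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:main-intro}
If a graph property is $\eps$-testable with $q$ queries, then it is $\eps$-testable with $t\cdot\poly(q)$ queries against $t$ online corruptions, for all $t\le N/\poly(q)$. For $k$-uniform hypergraphs with $k$ fixed, the same holds with $t^{k-1}\cdot\poly(q)$ queries.
\end{theorem}

The original tester may be adaptive and have two-sided error, and $q$ may grow with $N$. The theorem applies to tolerant testers as well. Together with a result of Carenini and Seth \cite{CS26}, it shows that for dense graphs and constant $t$, the standard, offline, and online models are polynomially equivalent (Corollary~\ref{cor:tolerant}).

A natural approach to Theorem~\ref{thm:main-intro} is to fight the adversary for all the pairs inside some set of $s=2q$ vertices. This is a biased Maker--Breaker game, and Maker needs a board with $\Omega(t^{(s+1)/2})$ vertices to win it \cite{BL00}. The exponent of $t$ would then depend on the property and on $\eps$. Our tester does not look for an induced subgraph, or for any other witness. It picks $O(t)$ vertices and queries $O(t)$ random pairs among them. The adversary can spoil only a small fraction of these answers. We show that the acceptance probability of the original tester is determined by $2^{O(t)}$ averages of functions of a single pair, and the sample suffices to estimate all of these averages at once.

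\subsubsection{The exact cost of the adversary}

The dependence on $t$ in Theorem~\ref{thm:main-intro} is optimal. In fact, only two behaviors are possible for graphs.

\begin{theorem}[Informal version of Theorem~\ref{thm:dichotomy}]\label{thm:dichotomy-intro}
Fix a testable graph property and $\eps\in(0,1)$. If the densities of finitely many trees distinguish graphs with the property from graphs that are $\eps$-far from it, then its online query complexity on large graphs is $O(1)$. Otherwise it is $\Theta(t)$.
\end{theorem}

For example, for small $\eps$, testing bipartiteness or $3$-colorability takes $\Theta(t)$ queries. Testing $H$-freeness takes $O(1)$ queries if $H$ is bipartite and $\Theta(t)$ queries if it is not. For hypergraphs, the analogue of triangle-freeness attains the worst case.

\begin{theorem}[Informal version of Theorem~\ref{thm:simplex}]
Testing whether a $k$-uniform hypergraph is simplex-free takes $\Theta(t^{k-1})$ queries for $t\le cN$, where $c>0$ is a constant, and is impossible for $t\ge kN$. For $\log N\le t\le cN$, it takes $\Theta(t^{k-1}\log t)$ random bits.
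\end{theorem}

\subsubsection{Beyond graphs: Which symmetries suffice}

Let $\Gamma$ be a transitive group of permutations of the $n$ positions of the input. Let $K(\Gamma)$ be the size of the smallest orbit of the stabilizer of one position on the other positions. Informally, $K(\Gamma)$ measures how hard it is to guess one query of a symmetrized tester from one other query. For graphs, $K(\Gamma)=\Theta(N)$. For the symmetries of $\{ww\}$, it equals $1$.

\begin{theorem}[Informal version of Corollary~\ref{cor:symmetry}]\label{thm:symmetry-intro}
Every testable $\Gamma$-invariant property is testable online, for every constant $t$, if and only if $K(\Gamma)\to\infty$. In that case, $o(n)$ queries suffice.
\end{theorem}

Thus the example of \cite{KLR25} represents the only obstruction: a query that can be guessed from \emph{one} other query. A tester whose first two queries determine all the rest can still be converted into an online tester. The theorem covers all testable properties with a $2$-transitive symmetry group, and in particular all testable affine-invariant properties.

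\begin{remark}
Our testers have two-sided error, and we do not bound their running time. We leave open the best exponent of $q$ in Theorem~\ref{thm:main-intro}, the analogue of Theorem~\ref{thm:dichotomy-intro} for hypergraphs, and whether the query complexity in Theorem~\ref{thm:symmetry-intro} can be made independent of $n$.
\end{remark}

\subsection{Related work}

\paragraph{Testing with online adversaries}
The corruption-resilient testers of \cite{KRV23,BKMR24,KLR25} are analyzed by showing that they are unlikely to read any manipulated entry. Ours may read many. In the terminology of Kelman, Meir, and Zheng \cite{KMZ26}, who build on Minzer and Zheng \cite{MZ24}, our general testers are \emph{semi-sample-based}: they choose a subset of the domain and then sample from it uniformly. Those works test algebraic codes by checking that the sample is consistent with a codeword. A graph property can contain $2^{\Omega(N^2)}$ graphs, so a sparse sample need not contain any inconsistency. The connection to Maker--Breaker games was noted by Ben-Eliezer et al.\ \cite{BKMR24}. Our hypergraph lower bound follows their idea of erasing every entry that depends linearly on earlier queries.

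\paragraph{Relationship between standard and offline testing of graphs}
Fischer and Newman \cite{FN07} proved that testable graph properties are tolerantly testable, and Carenini and Seth \cite{CS26} reduced the loss to a polynomial. Their testers read entire induced subgraphs, so they do not work online. Our Claim~\ref{claim:summary} is a partite hypergraph version of the counting lemma of \cite{CS26}, which in turn builds on a hybrid argument of Dwork and Tankala \cite{DT25}. The new point is that the resulting family of statistics is small enough to be estimated from a vanishing fraction of the pairs, and that this defeats an online adversary.

\paragraph{Relationship between queries and samples}
Every testable property can be tested from $o(n)$ uniform samples \cite{FLV15,DGL21}. As $\{ww\}$ shows, this does not imply online testability. Our proof of Theorem~\ref{thm:symmetry-intro} uses a second-moment argument in the style of Katz and Trevisan \cite{KT00} and a packing argument in the style of Benedek and Itai \cite{BI91}. Our Definition~\ref{def:summary} is related to the low-complexity gradient condition of Chatterjee and Dembo \cite{CD16}.

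\section{Preliminaries}

\paragraph{Notation}
We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The family of $k$-element subsets (\emph{$k$-sets}) of $V$ is $\binom Vk$. Expectations over a finite set are uniform, and $\log$ has base $2$.

\paragraph{Property testing}
An input is a function $x\in\Sigma^X$, where the domain $X$ and the alphabet $\Sigma$ are finite and $|\Sigma|\ge2$. A \emph{promise problem} consists of disjoint sets of yes-inputs and no-inputs. A randomized algorithm \emph{solves} it if it accepts every yes-input and rejects every no-input with probability at least $\frac23$. Queries and random bits are counted in the worst case. Algorithms may depend arbitrarily on the domain and on all parameters.

\begin{definition}[Testers \cite{RS96,GGR98,PRR06}]
The \emph{distance} from $x$ to a property $\cP$ is the smallest fraction of entries of $x$ that must be changed to obtain a member of $\cP$. The input is \emph{$\eps$-far} from $\cP$ if this distance is at least $\eps$. An \emph{$\eps$-tester} solves the promise problem whose yes-inputs are the members of $\cP$ and whose no-inputs are the $\eps$-far inputs. For an \emph{$(\alpha,\eps)$-tolerant tester}, the yes-inputs are all inputs at distance at most $\alpha$.
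\end{definition}

\paragraph{Symmetry}
A promise problem is \emph{invariant} under a group $\Gamma$ of permutations of $X$ if the map $x\mapsto x\circ\pi$ preserves both the yes-inputs and the no-inputs for every $\pi\in\Gamma$. A \emph{$\Sigma$-colored $k$-graph} is an input with domain $\binom{[N]}k$. For $\Sigma=\{0,1\}$ it is a $k$-uniform hypergraph, and if also $k=2$ it is a graph. A problem on $k$-graphs is \emph{isomorphism-invariant} if it is invariant under all permutations of $[N]$. Graph and hypergraph properties are closed under isomorphism by definition, so their testing and tolerant testing problems are isomorphism-invariant.

\paragraph{Online manipulations}
We use the model of \cite{KRV23}.

\begin{definition}[Online oracles and testers]
Let $t\in\N$. A \emph{$t$-online-erasure oracle} answers queries from a copy of the input. After each answer, it may replace up to $t$ entries of the copy with $\perp$. A \emph{$t$-online-corruption oracle} may instead replace them with arbitrary symbols of $\Sigma$. The oracle knows the input, the algorithm, and the past queries, but not the future coin tosses. A tester is \emph{$t$-online-erasure-resilient} (or \emph{$t$-online-corruption-resilient}) if it solves its problem on the original input against every oracle of that type.
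\end{definition}

A corruption-resilient tester is also erasure-resilient, since it can treat $\perp$ as a fixed symbol. Our upper bounds use only the fact that at most $tj$ entries are manipulated during the first $j$ queries. Hence they also hold against the budget-managing adversaries of \cite{BKMR24}.

\section{Online testers for graphs and hypergraphs}\label{sec:upper}

This section converts an arbitrary standard tester into an online one. Throughout the paper, $C_0=10^8$.

\begin{theorem}[Online simulation]\label{thm:main}
Let $k\ge2$ and $q\in\N$. Let $\Pi$ be an isomorphism-invariant promise problem on $\Sigma$-colored $k$-graphs with $N$ vertices that can be solved with $q$ queries. Set
\[
s=kq,\qquad r=\binom sk,\qquad M=\big\lceil 3C_0kr^3\ln|\Sigma|\big\rceil .
\]
For every $t\le N/(sM)$, there is a nonadaptive algorithm that solves $\Pi$ against every $t$-online-corruption oracle with at most $Q=M^kt^{k-1}$ queries. It can be implemented with $O(k\log N+Q\log Q)$ random bits.
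\end{theorem}

For graphs we have $M=O(q^6)$, which gives the following.

\begin{corollary}\label{cor:graphs}
There is an absolute constant $C$ such that every graph property that is $\eps$-testable with $q$ queries is $t$-online-corruption-resiliently $\eps$-testable with $Cq^{12}t$ queries whenever $N\ge Cq^7t$.
\end{corollary}

To handle an offline and an online adversary together, we use the following result.

\begin{fact}[{\cite[Theorem 1]{CS26}}]\label{fact:CS}
There is an absolute constant $c>0$ for which the following holds. Suppose that a graph property is $\eps$-testable with $q(\eps)\ge1$ queries for every $\eps\in(0,1)$. Then the distance to it can be estimated within additive error $\eta$, with probability at least $\frac23$, using $\poly(q(c\eta),1/\eta)$ queries.
\end{fact}

An estimator with error $\eta=(\eps-\alpha)/3$ gives an $(\alpha,\eps)$-tolerant tester, and Theorem~\ref{thm:main} applies to that tester.

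\begin{corollary}\label{cor:tolerant}
Let $\cP$ be as in Fact~\ref{fact:CS}, let $0\le\alpha<\eps<1$, and let $\eta=(\eps-\alpha)/3$. There is $q'=\poly(q(c\eta),1/\eta)$ such that, whenever $N\ge q't$, the property $\cP$ has a $t$-online-corruption-resilient $(\alpha,\eps)$-tolerant tester with $q't$ queries.
\end{corollary}

The same tester also handles an $\alpha$ fraction of offline erasures in the sense of \cite{KLR25}, by reading erased pairs as non-edges.

The proof of Theorem~\ref{thm:main} uses a condition under which a function of the input can be estimated online. For a finite set $B$, a function $g:B\times\Sigma\to\R$, and $y\in\Sigma^B$, write
\[
\ip gy=\Ex_{z\in B}\,g(z,y(z)).
\]

\begin{definition}[Summary]\label{def:summary}
Let $L,D\ge1$. An \emph{$(L,D)$-summary} of $F:\Sigma^B\to\R$ is a nonempty family $\cG$ of at most $e^D$ functions $g:B\times\Sigma\to[0,1]$ such that, for all $y,y'\in\Sigma^B$,
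\[
|F(y)-F(y')|\le\frac1{20}+L\cdot\max_{g\in\cG}\big|\ip gy-\ip g{y'}\big| .
\]
\end{definition}

\begin{lemma}[Estimation lemma]\label{lem:estimation}
Let $B\subseteq X$, and suppose that $F:\Sigma^B\to\R$ has an $(L,D)$-summary. Let $t\le|B|/(C_0L^3D)$. There is an algorithm that makes at most $C_0L^2D$ independent uniform queries in $B$ and has the following guarantee. For every $x\in\Sigma^X$ and every $t$-online-corruption oracle, its output is within $\frac1{10}$ of $F(x|_B)$ with probability at least $\frac9{10}$.
\end{lemma}

We first derive the theorem from the lemma. The lemma is proved in Section~\ref{sec:estimation}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I_1,\dots,I_r$ be the $k$-subsets of $[s]$. For a tuple $v=(v_1,\dots,v_s)$ of distinct vertices, write $v_I=\{v_i:i\in I\}$ and $x[v]=(x(v_{I_1}),\dots,x(v_{I_r}))$.

We first put the given algorithm $\cT$ in canonical form, as in \cite{GT03}. Run $\cT$ on a uniformly random relabeling of $x$. It mentions at most $s$ vertices. We can therefore generate the relabeling by drawing a uniform tuple $v$ of $s$ distinct vertices and mapping the $i$-th vertex that $\cT$ mentions to $v_i$. Given $v$, the probability of acceptance is $\phi(x[v])$, for a function $\phi:\Sigma^r\to[0,1]$ that does not depend on $x$. By invariance, $p(x)=\Ex_v\phi(x[v])$ is at least $\frac23$ on yes-inputs and at most $\frac13$ on no-inputs.

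Let $m=Mt$, so that $sm\le N$. We will also use that $s\le kr$. A \emph{board} is an array $(u_{i,a})_{i\in[s],a\in[m]}$ of distinct vertices. Given a board, let $U_i=\{u_{i,a}:a\in[m]\}$ and $U=U_1\times\dots\times U_s$. Define
\[
B_j=\{v_{I_j}:v\in U\},\qquad B=B_1\cup\dots\cup B_r,\qquad F(y)=\Ex_{v\in U}\phi(y[v])\quad\text{for }y\in\Sigma^B .
\]
The sets $B_j$ are disjoint, and each has size $m^k$. Call the board \emph{bad} for $x$ if $|F(x|_B)-p(x)|>\frac1{20}$.

\begin{claim}\label{claim:board}
For every $x$, a uniformly random board is bad with probability at most $\frac1{10}$.
\end{claim}
\begin{proof}
For $a\in[m]^s$, let $Z_a=\phi(x[(u_{1,a_1},\dots,u_{s,a_s})])$. Then $F(x|_B)$ is the average of the variables $Z_a$, and $\Ex Z_a=p(x)$. If $a$ and $b$ differ in every coordinate, the corresponding tuples are distributed as two independent uniform tuples conditioned on being disjoint. Independent tuples intersect with probability at most $s^2/N$, so in this case $\Ex Z_aZ_b\le p(x)^2+s^2/N$. At most an $s/m$ fraction of the pairs $(a,b)$ agree in some coordinate. Hence the variance of $F(x|_B)$ is at most $s/m+s^2/N\le2s/m$. By Chebyshev's inequality, the board is bad with probability at most $800s/m\le\frac1{10}$.
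\end{proof}

\begin{claim}\label{claim:summary}
For every board, $F$ has an $(r,D)$-summary with $D=3krm^{k-1}\ln|\Sigma|$.
\end{claim}
\begin{proof}
For $y,y'\in\Sigma^B$ and $v\in U$, define a function $g=g_{y,y',v}$ as follows. Given $z\in B_j$, let $w\in U$ be the unique tuple that satisfies $w_{I_j}=z$ and agrees with $v$ outside $I_j$. For $a\in\Sigma$, set
\[
g(z,a)=\phi\big(y(w_{I_1}),\dots,y(w_{I_{j-1}}),\ a,\ y'(w_{I_{j+1}}),\dots,y'(w_{I_r})\big).
\]
Let $\cG$ be the set of all these functions.

For $0\le j\le r$, let
\[
h_j=\Ex_{w\in U}\phi\big(y(w_{I_1}),\dots,y(w_{I_j}),y'(w_{I_{j+1}}),\dots,y'(w_{I_r})\big).
\]
Then $h_r=F(y)$ and $h_0=F(y')$. If $v\in U$ and $z\in B_j$ are uniform and independent, then $w$ is uniform in $U$. So the expectation of $g(z,y(z))$ is $h_j$, and the expectation of $g(z,y'(z))$ is $h_{j-1}$. Averaging over $j\in[r]$ gives
\[
\Ex_{v\in U}\big[\ip{g_{y,y',v}}y-\ip{g_{y,y',v}}{y'}\big]=\frac{F(y)-F(y')}r .
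\]
This implies the inequality in Definition~\ref{def:summary} with $L=r$.

It remains to count the functions in $\cG$. For $i\ne j$, the set $I_i$ has an element outside $I_j$, so $w_{I_i}$ contains a vertex of $v$. Therefore $g_{y,y',v}$ is determined by $v$ and by the values of $y$ and $y'$ on the members of $B$ that contain a vertex of $v$. There are at most $krm^{k-1}$ such members. Since $s\le kr$ and $\ln m\le m^{k-1}\ln2$,
\[
\ln|\cG|\le s\ln m+2krm^{k-1}\ln|\Sigma|\le D .\qedhere
\]
\end{proof}

The online algorithm draws a uniform board, estimates $F(x|_B)$ using Lemma~\ref{lem:estimation}, and accepts if and only if the estimate is at least $\frac12$. The lemma applies because
\[
\frac{|B|}{C_0r^3D}=\frac m{3C_0kr^3\ln|\Sigma|}\ge t .
\]
The number of queries is at most $C_0r^2D\le Mm^{k-1}=Q$. With probability at least $\frac45$, the estimate is within $\frac1{20}+\frac1{10}<\frac16$ of $p(x)$, and then the answer is correct.

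Finally, we reduce the randomness of the choice of board by the method of \cite{GS10}. Let $\ell$ be the least power of two exceeding $200\binom Nk\ln|\Sigma|$. By Claim~\ref{claim:board}, Hoeffding's inequality, and a union bound over all inputs, there is a list of $\ell$ boards of which at most a $\frac3{20}$ fraction are bad for any one input. Choosing a board from this list takes $O(k\log N)$ bits, since $N\ge M\ge\ln|\Sigma|$. Each query can be drawn within total variation distance $1/(100Q)$ of uniform using $\lceil\log(100Q|B|)\rceil=O(\log Q)$ fresh bits. The error probability is then at most $\frac3{20}+\frac1{10}+\frac1{100}<\frac13$.
\end{proof}

\subsection{Proof of the estimation lemma (Lemma~\ref{lem:estimation})}\label{sec:estimation}

\begin{algo}[Estimating $F$ from an $(L,D)$-summary $\cG$]\label{alg:estimate}
Set $\delta=1/(80L)$ and $Q=\lceil3D/\delta^2\rceil$.
\begin{enumerate}
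\item For $j=1,\dots,Q$, draw a fresh uniform $z_j\in B$, query it, and let $a_j$ be the answer.
\item For each $g\in\cG$, compute $\mu_g=\frac1Q\sum_{j=1}^Qg(z_j,a_j)$.
\item Find $y\in\Sigma^B$ such that $|\ip gy-\mu_g|\le2\delta$ for all $g\in\cG$, and output $F(y)$. If there is no such $y$, output $0$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:estimation}]
Algorithm~\ref{alg:estimate} makes $Q\le25600L^2D$ queries, so the hypothesis on $t$ gives $tQ/|B|\le\delta/20$. We consider two failure events.

The first is that $\frac1Q\sum_jg(z_j,x(z_j))$ differs from $\ip g{x|_B}$ by more than $\delta$ for some $g\in\cG$. The points $z_j$ are independent and uniform whatever the oracle does. By Hoeffding's inequality and a union bound, this event has probability at most $2e^{D-2Q\delta^2}\le2e^{-5}<\frac1{20}$.

The second is that $a_j\ne x(z_j)$ for more than $\delta Q$ indices $j$. When $z_j$ is drawn, the set of manipulated entries is already fixed and has size at most $tQ$. Hence $\Pr[a_j\ne x(z_j)]\le\delta/20$. By Markov's inequality, this event has probability at most $\frac1{20}$.

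Suppose that neither event occurs. Since each $g$ takes values in $[0,1]$, we have $|\ip g{x|_B}-\mu_g|\le2\delta$ for all $g\in\cG$. So the search in Step 3 succeeds, and the $y$ that it finds satisfies $|\ip gy-\ip g{x|_B}|\le4\delta$ for all $g\in\cG$. By Definition~\ref{def:summary}, $|F(y)-F(x|_B)|\le\frac1{20}+4L\delta=\frac1{10}$.
\end{proof}

\section{Tight query and randomness bounds}\label{sec:lower}

We now determine the dependence on $t$ for every testable graph property, and the worst case for hypergraphs. For graphs $T$ and $G$, the \emph{density} $d(T,G)$ is the probability that a uniformly random map $V(T)\to V(G)$ sends every edge to an edge.

\begin{definition}[Separation by trees]
A graph property $\cP$ is \emph{$\eps$-separated by trees} if there are $\ell\in\N$ and $\gamma>0$ such that the following holds for all sufficiently large $N$. For all $N$-vertex graphs $G$ and $H$, with $G\in\cP$ and $H$ being $\eps$-far from $\cP$, some tree $T$ with at most $\ell$ vertices satisfies $|d(T,G)-d(T,H)|\ge\gamma$.
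\end{definition}

Tree densities capture the degree distribution and, more generally, the information computed by color refinement; see \cite{GR22}.

For fixed $\cP$ and $\eps$, let $\Qer(t)$ be the least $Q$ such that, for all sufficiently large $N$, there is a $t$-online-erasure-resilient $\eps$-tester with $Q$ queries on $N$-vertex graphs. Define $\Qco(t)$ in the same way for corruptions. Then $\Qer(t)\le\Qco(t)$.

\begin{theorem}[Dichotomy for graphs]\label{thm:dichotomy}
Let $\eps\in(0,1)$, and let $\cP$ be a graph property that is $\eps$-testable with a number of queries independent of $N$.
\begin{enumerate}
\item If $\cP$ is $\eps$-separated by trees, then $\Qco(t)=O(1)$.
\item Otherwise, $t/48\le\Qer(t)\le\Qco(t)=O(t)$.
\end{enumerate}
Both upper bounds hold for all $t\le cN$. The constant $c>0$ and the implied constants depend only on $\cP$ and $\eps$.
\end{theorem}

A graph property is \emph{monotone} if it is closed under deleting vertices and edges. Every monotone property is testable \cite{AS08}.

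\begin{corollary}
Let $\cP$ be a monotone property that omits at least one graph. If $\cP$ omits a bipartite graph, then $\Qco(t)=O(1)$ for every $\eps$. Otherwise, $\Qer(t)$ and $\Qco(t)$ are $\Theta(t)$ for every sufficiently small $\eps$.
\end{corollary}
\begin{proof}
In the first case, members of $\cP$ have $o(N^2)$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem. If $\cP$ has an $N$-vertex member, then it contains the edgeless graph on $N$ vertices, so $\eps$-far graphs have at least $\eps\binom N2$ edges. Thus the one-edge tree separates.

In the second case, $\cP$ contains the balanced complete bipartite graph. Let $F\notin\cP$. With probability $1-o(1)$, a uniformly random graph has $\Omega(N^{|V(F)|})$ copies of $F$, and all its degrees are $(\frac12+o(1))N$. Each edge lies in $O(N^{|V(F)|-2})$ copies of $F$, so this graph is $\Omega(1)$-far from $\cP$. In both graphs, every fixed tree $T$ has density $2^{-|E(T)|}+o(1)$. So $\cP$ is not $\eps$-separated by trees when $\eps$ is small.
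\end{proof}

A \emph{simplex} in a $k$-uniform hypergraph is a set of $k+1$ vertices all of whose $k$-subsets are edges.

\begin{theorem}[Simplex-freeness]\label{thm:simplex}
Fix $k\ge2$ and a sufficiently small $\eps>0$. There are constants $c,t_0>0$ such that the following hold for $\eps$-testing simplex-freeness, for all sufficiently large $N$.
\begin{enumerate}
\item For $t\le cN$, the query complexity is $\Theta(t^{k-1})$, both with $t$ online erasures and with $t$ online corruptions.
\item For $t\ge kN$, there is no $t$-online-erasure-resilient tester.
\item For $t\ge t_0$, every $t$-online-erasure-resilient tester uses $\Omega(t^{k-1}\log t)$ random bits, regardless of its query complexity. This is tight for $\log N\le t\le cN$.
\end{enumerate}
\end{theorem}

The lower bounds in both theorems use the same adversary. Call a query \emph{informative} if its entry has been neither erased nor queried before. Call a sequence of $k$-sets \emph{tree-like} if each of them has a $(k-1)$-subset that is contained in no earlier set of the sequence. For $k=2$, the pairs in a tree-like sequence form a forest.

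\begin{lemma}[Blocking lemma]\label{lem:blocking}
Let $k\ge2$, $\tau\in\N$, and $C_k=2^{k+1}k(k+1)$. There is a deterministic strategy that makes at most $C_k\tau$ erasures per query and ensures that the first $\tau^{k-1}$ informative queries form a tree-like sequence. The strategy depends only on the sequence of informative queries, and it remains valid if additional entries are erased.
\end{lemma}

\begin{proof}
The strategy uses a degree threshold, like the split into heavy and light vertices in triangle counting \cite{AYZ97}. At any moment and for any set $A$ of vertices, let $\deg(A)$ be the number of informative queries so far that contain $A$, and let $f(A,j)$ be the $j$-th of them. Consider triples $(A,h,j)$ in which $|A|\le k-2$, the vertex $h$ is not in $A$, and $j\in\N$. Call such a triple \emph{active} if
\[
j\le\deg(A)\qquad\text{and}\qquad j\le\tau\cdot\deg(A\cup\{h\}).
\]
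Degrees never decrease, so an active triple stays active. When $(A,h,j)$ becomes active, the adversary erases all $k$-subsets of $f(A,j)\cup\{h\}$. There are at most $k+1$ of them.

We first bound the number of triples that an informative query $e$ activates. Each of them violated at least one of the two inequalities before the query. Below, degrees are measured after the query.
\begin{itemize}
\item Suppose that the triple violated the first inequality. Then $A\subseteq e$ and $j=\deg(A)$. We have $\sum_{h\notin A}\deg(A\cup\{h\})\le kj$, so at most $k\tau$ vertices $h$ satisfy the second inequality. This accounts for at most $2^kk\tau$ triples.
\item Suppose that the triple violated the second inequality. Then $A\cup\{h\}\subseteq e$, and $j$ is one of the $\tau$ largest integers that now satisfy this inequality. This also accounts for at most $2^kk\tau$ triples.
\end{itemize}
Hence the adversary makes at most $C_k\tau$ erasures per query.

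Now suppose that at most $\tau^{k-1}$ informative queries have been made. Let $e=\{h_1,\dots,h_k\}$ be a $k$-set such that each of its $(k-1)$-subsets is contained in one of these queries. It suffices to show that $e$ has been erased. Let $A_i=\{h_1,\dots,h_i\}$, with $A_0=\emptyset$. Then $\deg(A_0)\le\tau^{k-1}$ and $\deg(A_{k-1})\ge1$. So some $i\in\{0,\dots,k-2\}$ satisfies $\deg(A_i)\le\tau\deg(A_{i+1})$. The set $e\setminus\{h_{i+1}\}$ lies in an informative query. That query contains $A_i$, so it equals $f(A_i,j)$ for some $j\le\deg(A_i)$. The triple $(A_i,h_{i+1},j)$ is therefore active. Since $e\subseteq f(A_i,j)\cup\{h_{i+1}\}$, the entry $e$ has been erased.
\end{proof}

\subsection{Proof of the dichotomy (Theorem~\ref{thm:dichotomy})}

\begin{proof}[Proof of Item 1]
Let $\ell$ and $\gamma$ witness the separation. For each tree $T$ with at most $\ell$ vertices, the tester estimates $d(T,G)$ from independent uniform maps $V(T)\to[N]$. It generates each map from a root outward. As soon as it draws the image of a vertex other than the root, it queries the pair formed with the image of the parent. If the two images coincide, it records a non-edge without making a query. The tester accepts if and only if some $N$-vertex member of $\cP$ has all these densities within $\gamma/3$ of the estimates.

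Use enough maps that, with no adversary, all estimates have error at most $\gamma/3$ with probability at least $\frac9{10}$. In that event the answer is correct. Let $Q$ be the total number of non-root images drawn. It depends only on $\ell$ and $\gamma$, and it bounds the number of queries. Each of these images is drawn after the oracle's last move, so it yields a manipulated pair with probability at most $tQ/N$. If $t\le N/(10Q^2)$, then the tester reads a manipulated pair with probability at most $\frac1{10}$. Its error probability is therefore at most $\frac15$.
\end{proof}

\begin{proof}[Proof of Item 2]
The upper bound is Corollary~\ref{cor:graphs}. Since $\cP$ is not $\eps$-separated by trees, both yes-inputs and no-inputs exist for infinitely many $N$. So $\Qer(t)\ge1$, which proves the lower bound for $t<48$.

Let $t\ge48=C_2$, and set $\tau=\lfloor t/48\rfloor$ and $\gamma=1/(6\tau4^\tau)$. For infinitely many $N$, there are $N$-vertex graphs $G\in\cP$ and $H$, with $H$ being $\eps$-far from $\cP$, such that $|d(T,G)-d(T,H)|<\gamma$ for every tree $T$ with at most $\tau+1$ vertices. Consider a tester with at most $\tau$ queries. Run it against the adversary of Lemma~\ref{lem:blocking}, on a uniformly random relabeling of $G$ or of $H$.

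Fix the coins of the tester. The interaction becomes a decision tree whose internal nodes are the informative queries. It has at most $2^\tau$ leaves. Each leaf is reached if and only if certain pairs $E_1$ are edges and certain pairs $E_0$ are non-edges, where $E_0\cup E_1$ is a forest with at most $\tau$ edges. By inclusion--exclusion, a random relabeling of $G$ reaches this leaf with probability
\[
\sum_{S\subseteq E_0}(-1)^{|S|}\,d_{\mathrm{inj}}(E_1\cup S,G),
\]
where $d_{\mathrm{inj}}$ is defined like $d$, but with a uniformly random injective map.

Each forest $F=E_1\cup S$ has at most $2\tau$ vertices, so $d_{\mathrm{inj}}(F,\cdot)$ and $d(F,\cdot)$ differ by at most $2\tau^2/N$. Moreover, $d(F,\cdot)$ is the product of the densities of at most $\tau$ trees, each with at most $\tau+1$ vertices. Hence $|d_{\mathrm{inj}}(F,G)-d_{\mathrm{inj}}(F,H)|\le\tau\gamma+4\tau^2/N$. Sum over $S$ and over the accepting leaves, and then average over the coins. The two acceptance probabilities differ by at most
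\[
4^\tau\Big(\tau\gamma+\frac{4\tau^2}N\Big)=\frac16+\frac{4^{\tau+1}\tau^2}N ,
\]
which is less than $\frac13$ for large $N$. Thus $\Qer(t)\ge\tau+1>t/48$.
\end{proof}

\subsection{Proof of the bounds for simplex-freeness (Theorem~\ref{thm:simplex})}

\begin{proof}
The hypergraph removal lemma \cite{Gow07,NRS06,RS06} gives $\delta=\delta(k,\eps)>0$ such that every large hypergraph that is $\eps$-far from simplex-free has at least $\delta N^{k+1}$ simplices. So simplex-freeness can be tested with a constant number of queries, by sampling $(k+1)$-sets. The upper bounds in Items 1 and 3 now follow from Theorem~\ref{thm:main}.

For the lower bounds, split $[N]$ into parts $V_0,\dots,V_k$ whose sizes differ by at most one. Call a set \emph{crossing} if it has at most one vertex in each part. We define two distributions on hypergraphs in which all edges are crossing.
\begin{itemize}
\item In $\cD^-$, each crossing $k$-set is an edge independently with probability $\frac12$.
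\item In $\cD^+$, draw an independent uniform bit $\sigma(f)$ for each $(k-1)$-set $f$. Let $b(e)=1$ if $e\cap V_0=\emptyset$, and let $b(e)=0$ otherwise. A crossing $k$-set $e$ is an edge if and only if $\sum_{f\subset e}\sigma(f)\equiv b(e)\pmod2$.
\end{itemize}
A hypergraph from $\cD^+$ is always simplex-free. Indeed, a simplex would have one vertex in each part. Add the equations of its $k+1$ edges. Each $\sigma(f)$ that appears on the left appears twice, while the right side sums to $1$, a contradiction. By Chebyshev's inequality, a hypergraph from $\cD^-$ has $\Omega_k(N^{k+1})$ simplices with probability $1-o(1)$. Each edge lies in at most $N$ simplices, so such a hypergraph is $\eps$-far from simplex-free when $\eps$ is small.

\begin{claim}\label{claim:indist}
Consider a deterministic erasure adversary whose moves depend only on the past queries and answers. If the informative queries of an algorithm against this adversary always form a tree-like sequence, then the algorithm is not an $\eps$-tester against it.
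\end{claim}
\begin{proof}
Fix the coins of the algorithm. The past answers determine the next query and whether it is erased. If that query is not informative or not crossing, they also determine its answer, in the same way under both distributions. Otherwise, its answer under $\cD^-$ is a uniform bit, independent of the past. The same is true under $\cD^+$. There the past depends only on the values of $\sigma$ on subsets of earlier informative queries, and the new query has a $(k-1)$-subset that is not among them. Hence the algorithm has the same acceptance probability under both distributions. For a tester, this probability would be at least $\frac23$ under $\cD^+$ and at most $\frac13+o(1)$ under $\cD^-$.
\end{proof}

For Item 1, we may assume that $t\ge C_k$. By Lemma~\ref{lem:blocking} and Claim~\ref{claim:indist}, a tester needs more than $\lfloor t/C_k\rfloor^{k-1}$ queries.

For Item 2, after each query the adversary erases all $k$-sets that share $k-1$ vertices with it. There are at most $kN$ such sets. The informative queries then form a tree-like sequence, however many there are, and Claim~\ref{claim:indist} applies.

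For Item 3, we combine Lemma~\ref{lem:blocking} with the seed elimination adversary of \cite{KLR25}. Let $t\ge t_0=2C_k$, and set $t'=\lfloor t/2\rfloor$ and $\tau=\lfloor t'/C_k\rfloor$. Suppose that the tester uses a seed of $R$ bits. The adversary spends $t'$ erasures per query on the strategy of Lemma~\ref{lem:blocking}. Call a seed \emph{alive} if it is consistent with the queries and answers so far. With $t'$ further erasures, the adversary erases the $t'$ unerased entries that are the next query of the largest numbers of alive seeds, breaking ties in a fixed way. If fewer than $t'$ unerased entries remain, it erases all of them.

Every informative query after the first is chosen by no more alive seeds than each of these $t'$ entries. It therefore reduces the number of alive seeds by a factor of at least $t'+1$. By Lemma~\ref{lem:blocking} and Claim~\ref{claim:indist}, some execution has at least $\tau^{k-1}+1$ informative queries. The true seed of that execution stays alive, so
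\[
R\ge\tau^{k-1}\log(t'+1)=\Omega(t^{k-1}\log t).\qedhere
\]
\end{proof}

\section{Symmetries that guarantee online testability}\label{sec:symmetry}

We now replace graph isomorphisms with an arbitrary transitive group $\Gamma$ of permutations of a domain $X$ of size $n\ge2$. Its \emph{minimum subdegree} is
\[
K(\Gamma)=\min_{u\ne v}\big|\{\pi(v):\pi\in\Gamma,\ \pi(u)=u\}\big| .
\]

\begin{theorem}[Symmetry and online resilience]\label{thm:symmetry}
Let $\Gamma$ be transitive, and let $K=K(\Gamma)$.
\begin{enumerate}
\item For all $q\ge2$ and $\Sigma$, there is $C=C(q,|\Sigma|)$ for which the following holds. Every $\Gamma$-invariant promise problem on $\Sigma^X$ that can be solved with $q$ queries can be solved with at most $Cn/K^{1/(q-1)}$ uniform queries against every $t$-online-corruption oracle, for all $t\le K^{1/(q-1)}/C$.
\item There is a $\Gamma$-invariant property $\cP\subseteq\{-1,1\}^X$ that is $\eps$-testable with $O(K^4/\eps^2)$ queries for every $\eps\in(0,1)$. If $n$ is sufficiently large in terms of $K$, then $\cP$ has no $2K$-online-erasure-resilient $\frac1{64K^2}$-tester, with any number of queries.
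\end{enumerate}
\end{theorem}

If $\Gamma$ is $2$-transitive, then $K=n-1$, and Item 1 allows a polynomial number of corruptions per query. In general, the two items give an exact characterization.

\begin{corollary}\label{cor:symmetry}
Let $\Gamma_1,\Gamma_2,\dots$ be transitive groups on domains of sizes $n_1<n_2<\cdots$. Call a property of inputs on these domains, over a fixed alphabet, invariant if its $i$-th part is $\Gamma_i$-invariant for every $i$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K(\Gamma_i)\to\infty$.
\item[(b)] For all $\eps$ and $t$, every testable invariant property is $t$-online-corruption-resiliently $\eps$-testable with $o(n_i)$ queries, for all sufficiently large $i$.
\item[(c)] For all $\eps$ and $t$, every testable invariant property is $t$-online-erasure-resiliently $\eps$-testable, for all sufficiently large $i$.
\end{enumerate}
\end{corollary}
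\begin{proof}
Item 1 shows that (a) implies (b), and (b) clearly implies (c). If (a) fails, then $K(\Gamma_i)$ takes some value infinitely often. Use the property from Item 2 for these $i$, and the set of all inputs for the other $i$. The resulting property violates (c).
\end{proof}

The main step in the proof of Item 1 does not involve groups.

\begin{definition}[Spread test]
Let $q\ge2$ and $K\ge1$. A \emph{$K$-spread test} is a finitely supported random pair $(w,\phi)$, where $w=(w_1,\dots,w_q)$ is a tuple of distinct points of $X$ and $\phi:\Sigma^q\to[0,1]$, with two properties. Each $w_j$ is uniform in $X$, and $\Pr[w_i=v\mid w_j=u]\le1/K$ for all $i\ne j$ and $u,v\in X$. The \emph{value} of the test on $y\in\Sigma^X$ is $F_0(y)=\Ex\phi(y(w_1),\dots,y(w_q))$.
\end{definition}

\begin{lemma}\label{lem:spread}
Let $F_0$ be the value of a $K$-spread test, and let $\lambda\ge1$. Then $\lambda F_0$ has a $(q\lambda,D)$-summary with $D=O(n/K^{1/(q-1)})$. The implied constant depends only on $q$, $|\Sigma|$, and $\lambda$.
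\end{lemma}

\begin{proof}
Let $\omega=(w,\phi,j)$, where $j\in[q]$ is uniform and independent of the test. For $y,y'\in\Sigma^X$, $a\in\Sigma$, and $z\in X$, define
\begin{align*}
\psi_\omega(a)&=\phi\big(y(w_1),\dots,y(w_{j-1}),\ a,\ y'(w_{j+1}),\dots,y'(w_q)\big),\\
g_{y,y'}(z,a)&=\Ex_\omega\big[\psi_\omega(a)\mid w_j=z\big].
\end{align*}
Since $w_j$ is uniform, the same telescoping sum as in Claim~\ref{claim:summary} gives
\begin{equation}\label{eq:hybrid}
\ip{g_{y,y'}}y-\ip{g_{y,y'}}{y'}=\Ex_\omega\big[\psi_\omega(y(w_j))-\psi_\omega(y'(w_j))\big]=\frac{F_0(y)-F_0(y')}q .
\end{equation}

Let $\|g\|=\Ex_{z\in X}\sum_{a\in\Sigma}|g(z,a)|$ and $\theta=1/(80q\lambda)$. Choose a maximal family $\cG$ of functions of the form $g_{y,y'}$ whose pairwise distances in this norm exceed $2\theta$. Every $g_{y,y'}$ is within $2\theta$ of some $g\in\cG$. For this $g$, equation~\eqref{eq:hybrid} gives
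\[
|\lambda F_0(y)-\lambda F_0(y')|\le q\lambda\big(4\theta+|\ip gy-\ip g{y'}|\big)=\frac1{20}+q\lambda\,|\ip gy-\ip g{y'}| .
\]

It remains to bound $|\cG|$. We show that $g_{y,y'}$ can be approximated from the values of $y$ and $y'$ on a small random set. Let $R$ contain each point of $X$ independently with probability
\[
p=\min\bigg\{1,\ \Big(\frac{16|\Sigma|^2q^2}{\theta^2K}\Big)^{1/(q-1)}\bigg\}.
\]
Let $S_\omega=\{w_i:i\ne j\}$ and $\xi_\omega=p^{-(q-1)}\mathbf 1[S_\omega\subseteq R]$, and define
\[
g^R_{y,y'}(z,a)=\Ex_\omega\big[\xi_\omega\psi_\omega(a)\mid w_j=z\big].
\]
This function is determined by $R$, $y|_R$, and $y'|_R$. Its expectation over $R$ is $g_{y,y'}$.

Suppose that $p<1$, and fix $z$ and $a$. Let $\omega$ and $\omega'$ be independent, each conditioned on its distinguished point $w_j$ being $z$. Over the choice of $R$, the covariance of $\xi_\omega$ and $\xi_{\omega'}$ is $p^{-|S_\omega\cap S_{\omega'}|}-1$. It is zero if the two sets are disjoint, and at most $p^{-(q-1)}$ otherwise. Because the test is spread, each fixed point lies in $S_{\omega'}$ with probability at most $q/K$. So the two sets intersect with probability at most $q^2/K$. Therefore
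\[
\operatorname{Var}_R\big[g^R_{y,y'}(z,a)\big]\le\frac{q^2}{Kp^{q-1}}=\Big(\frac\theta{4|\Sigma|}\Big)^2 ,
\]
and hence $\Ex_R\|g^R_{y,y'}-g_{y,y'}\|\le\theta/4$. The last inequality also holds if $p=1$, since the two functions are then equal.

Fix a defining pair $(y,y')$ for each member of $\cG$. Call $R$ \emph{good} for that member if $|R|\le4pn$ and $\|g^R_{y,y'}-g_{y,y'}\|\le\theta$. By two applications of Markov's inequality, $R$ is good for any given member with probability at least $\frac12$. So some fixed $R$ is good for at least half of $\cG$. Two members of this half cannot have the same restrictions $(y|_R,y'|_R)$, since they would then be within $2\theta$ of each other. Thus $|\cG|\le2|\Sigma|^{8pn}$, and we may take $D=1+8pn\ln|\Sigma|$. A spread test has $K\le n$, so $D=O(n/K^{1/(q-1)})$.
\end{proof}

\subsection{Proof of the symmetry theorem (Theorem~\ref{thm:symmetry})}

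\begin{proof}[Proof of Item 1]
If $n<q$, then the range of $t$ is empty once $C\ge q$. So assume that $n\ge q$, and that the given algorithm $\cT$ always makes exactly $q$ distinct queries.

Choose independently the coins of $\cT$, a uniform $a\in\Sigma^q$, and a uniform $\pi\in\Gamma$. Run $\cT$, giving it the answers $a_1,\dots,a_q$. Let $u_1,\dots,u_q$ be its queries, and set $w_j=\pi(u_j)$. Let $\phi$ be the indicator function of $a$ if $\cT$ accepts, and let $\phi$ be zero otherwise.

The pair $(w,\phi)$ is a $K$-spread test. To see this, fix the coins and $a$. By transitivity, each $w_j$ is uniform. Given $w_j=u$, each other $w_i$ is uniform on an orbit of the stabilizer of $u$ in $X\setminus\{u\}$, and such an orbit has size at least $K$. Both properties survive averaging over the coins and $a$.

For an input $y$, fixed coins, and fixed $\pi$, exactly one $a$ satisfies $a=(y(w_1),\dots,y(w_q))$. It is the sequence of answers that $\cT$ receives on $y\circ\pi$. So, with $\lambda=|\Sigma|^q$, the number $\lambda F_0(y)$ is the probability that $\cT$ accepts $y\circ\pi$. By invariance, it is at least $\frac23$ on yes-inputs and at most $\frac13$ on no-inputs. Apply Lemma~\ref{lem:estimation} to $\lambda F_0$, with $B=X$ and the summary from Lemma~\ref{lem:spread}, and accept if and only if the estimate is at least $\frac12$. Since $L=q|\Sigma|^q$ and $D=O(n/K^{1/(q-1)})$, this gives the stated bounds.
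\end{proof}

\begin{proof}[Proof of Item 2]
Let $u\ne v$ attain the minimum in the definition of $K(\Gamma)$. The pairs $(\pi(u),\pi(v))$, for $\pi\in\Gamma$, form a directed graph with all out-degrees equal to $K$. By transitivity, its in-degrees are all equal, so they also equal $K$. The underlying simple graph $H$ is $\Gamma$-invariant and regular of some degree $\Delta$, with $1\le\Delta\le2K$. For $x\in\{-1,1\}^X$, let $\rho(x)$ be the average of $x(z)x(z')$ over the edges $\{z,z'\}$ of $H$. Define
\[
\beta=\frac1{2\Delta^2},\qquad\cP=\{x:\rho(x)\le\beta\}.
\]
If the entries of $x$ are independent random variables, then $\rho(x)$ has variance at most $4/n$. This is because $H$ has $\Delta n/2$ edges, and each of them meets fewer than $2\Delta$ edges, including itself.

We first show that $\cP$ is testable. If $n\le8/(\eps\beta)^2$, the tester reads the whole input. Otherwise, suppose that $\rho(x)\le(1+\eps)\beta$. Replace each entry of $x$, independently with probability $\eps$, by a uniform sign, and call the result $x'$. Then $\Ex\rho(x')=(1-\eps)^2\rho(x)\le(1-\eps)\beta$. By Chebyshev's inequality, $x'\notin\cP$ with probability less than $\frac12$. By Markov's inequality, $x'$ differs from $x$ in at least $\eps n$ entries with probability at most $\frac12$. Hence $x$ is not $\eps$-far from $\cP$. It therefore suffices to estimate $\rho(x)$ within $\eps\beta/3$. This takes $O(1/(\eps\beta)^2)=O(K^4/\eps^2)$ random edges of $H$.

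For the lower bound, let $\cD^+$ be the uniform distribution on $\{-1,1\}^X$. A sample from $\cD^+$ is in $\cP$ with probability $1-o(1)$ as $n\to\infty$. To sample from $\cD^-$, give each edge of $H$ an independent uniform sign. Then let each point independently choose a uniform incident edge and copy its sign. Two adjacent points both choose their common edge with probability $1/\Delta^2$, so $\Ex\rho(x)=2\beta$. Each term of $\rho(x)$ is independent of all but $O(\Delta^2)$ other terms, so $\rho(x)\ge3\beta/2$ with probability $1-o(1)$. Changing an $\eta$ fraction of the entries changes $\rho$ by at most $4\eta$. Hence such an $x$ has distance at least $\beta/8\ge1/(64K^2)$ from $\cP$.

After each query, the adversary erases the at most $2K$ neighbors in $H$ of the queried point. The informative queries then form an independent set of $H$. Under $\cD^-$, the entries in an independent set depend on disjoint sets of random choices, so they are independent uniform signs, just as under $\cD^+$. Every algorithm therefore has the same acceptance probability under both distributions, and it is not a tester when $n$ is large.
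\end{proof}

\begin{thebibliography}{KMNR25}
\small
\bibitem[AFNS09]{AFNS09} N. Alon, E. Fischer, I. Newman, and A. Shapira. A combinatorial characterization of the testable graph properties: It's all about regularity. \emph{SIAM J. Comput.}, 2009.
\bibitem[AS08]{AS08} N. Alon and A. Shapira. Every monotone graph property is testable. \emph{SIAM J. Comput.}, 2008.
\bibitem[AYZ97]{AYZ97} N. Alon, R. Yuster, and U. Zwick. Finding and counting given length cycles. \emph{Algorithmica}, 1997.
\bibitem[BI91]{BI91} G. Benedek and A. Itai. Learnability with respect to fixed distributions. \emph{Theoret. Comput. Sci.}, 1991.
\bibitem[BKMR24]{BKMR24} O. Ben-Eliezer, E. Kelman, U. Meir, and S. Raskhodnikova. Property testing with online adversaries. In \emph{ITCS}, 2024. arXiv:2311.16566.
\bibitem[B{\L}00]{BL00} M. Bednarska and T. {\L}uczak. Biased positional games for which random strategies are nearly optimal. \emph{Combinatorica}, 2000.
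\bibitem[CD16]{CD16} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 2016.
\bibitem[CS26]{CS26} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.
\bibitem[DGL21]{DGL21} M. Dall'Agnol, T. Gur, and O. Lachish. A structural theorem for local algorithms with applications to coding, testing, and verification. arXiv:2010.04985. Preliminary version in \emph{SODA}, 2021.
\bibitem[DRTV18]{DRTV18} K. Dixit, S. Raskhodnikova, A. Thakurta, and N. Varma. Erasure-resilient property testing. \emph{SIAM J. Comput.}, 2018.
\bibitem[DT25]{DT25} C. Dwork and P. Tankala. Efficient and private property testing via indistinguishability. arXiv:2511.03653, 2025.
\bibitem[FLV15]{FLV15} E. Fischer, O. Lachish, and Y. Vasudev. Trading query complexity for sample-based testing and multi-testing scalability. In \emph{FOCS}, 2015.
\bibitem[FN07]{FN07} E. Fischer and I. Newman. Testing versus estimation of graph properties. \emph{SIAM J. Comput.}, 2007.
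\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 1998.
\bibitem[Gow07]{Gow07} W. T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.}, 2007.
\bibitem[GR22]{GR22} J. Greb\'ik and I. Rocha. Fractional isomorphism of graphons. \emph{Combinatorica}, 2022.
\bibitem[GS10]{GS10} O. Goldreich and O. Sheffet. On the randomness complexity of property testing. \emph{Comput. Complexity}, 2010.
\bibitem[GT03]{GT03} O. Goldreich and L. Trevisan. Three theorems regarding testing graph properties. \emph{Random Structures Algorithms}, 2003.
\bibitem[KLR25]{KLR25} E. Kelman, E. Linder, and S. Raskhodnikova. Online versus offline adversaries in property testing. In \emph{ITCS}, 2025. arXiv:2411.18617.
\bibitem[KMNR25]{KMNR25} E. Kelman, U. Meir, D. Nayak, and S. Raskhodnikova. Homomorphism testing with resilience to online manipulations. arXiv:2511.23363, 2025.
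\bibitem[KMZ26]{KMZ26} E. Kelman, U. Meir, and K. Z. Zheng. Optimal testing of Reed--Muller codes with an online adversary. arXiv:2605.22813, 2026.
\bibitem[KRV23]{KRV23} I. Kalemaj, S. Raskhodnikova, and N. Varma. Sublinear-time computation in the presence of online erasures. \emph{Theory Comput.}, 2023.
\bibitem[KT00]{KT00} J. Katz and L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. In \emph{STOC}, 2000.
\bibitem[MZ24]{MZ24} D. Minzer and K. Z. Zheng. Adversarial low degree testing. In \emph{SODA}, 2024.
\bibitem[NRS06]{NRS06} B. Nagle, V. R\"odl, and M. Schacht. The counting lemma for regular $k$-uniform hypergraphs. \emph{Random Structures Algorithms}, 2006.
\bibitem[PRR06]{PRR06} M. Parnas, D. Ron, and R. Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. System Sci.}, 2006.
\bibitem[RS96]{RS96} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.}, 1996.
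\bibitem[RS06]{RS06} V. R\"odl and J. Skokan. Applications of the regularity lemma for uniform hypergraphs. \emph{Random Structures Algorithms}, 2006.
\end{thebibliography}

\end{document}
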